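\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{R})}
\newcommand{\GL}{\mathrm{GL}_2^+(\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\title{Closed Geodesics and Zero Lyapunov Exponents in Genus $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aulicino proved that an orbit closure in genus three with exactly two zero Lyapunov exponents is one of at most finitely many Teichm\"uller curves, all in the principal stratum and with at most quadratic trace field. Aulicino, Benirschke, and Norton later showed that no such curve exists. We give a short proof of both results that treats all strata and all ranks at once. It rests on Forni's formula for partial sums of exponents, a theorem of Smillie and Weiss, and two lemmas of plane geometry.
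\end{abstract}

\tableofcontents

\section{Introduction}

The Kontsevich-Zorich cocycle over an $\SL$-orbit closure of genus $g$ translation surfaces has $2g$ Lyapunov exponents, placed symmetrically about zero. On a component of a stratum they are non-zero \cite{ForniDev} and distinct \cite{AvilaViana}. On smaller orbit closures they can vanish. The first example was the genus three surface known as the Eierlegende Wollmilchsau, which has four zero exponents \cite{ForniHand, HS}. Orbit closures in genus three with four zero exponents were classified in \cite{Moller, AulDiscs, AulAIS}, and those with exactly two are the subject of \cite{Aul} and \cite{ABN}.

The purpose of this paper is to give a short and direct proof of the classification in genus three. We first replace the hypothesis on exponents by a property of a single surface.

\begin{definition}
A \emph{Forni class} on a translation surface $M$ is a non-zero class $\eta \in H^1(M,\bC)$ that is represented by a holomorphic $1$-form on $g \cdot M$ for every $g \in \GL$.
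\end{definition}

The name refers to the Forni subspace of \cite{AEM}, whose theory we will not need.

\begin{proposition}
\label{ZeroImpClass}
Let $\nu$ be an ergodic $\SL$-invariant probability measure on a stratum in genus three. If $\nu$ has a zero Lyapunov exponent, then $\nu$-almost every surface has a Forni class.
\end{proposition}

We then show that a genus three surface with a Forni class is an affine image of the Eierlegende Wollmilchsau. This gives the following theorem, first proved in \cite{ABN}.

\begin{theorem}
\label{MainThm}
Let $\cM$ be an $\SL$-orbit closure in genus three with a zero Lyapunov exponent. Then $\cM$ is the orbit of the Eierlegende Wollmilchsau, and it has four zero exponents.
\end{theorem}

The main theorem of \cite{Aul} follows, because the family of orbit closures that it describes is empty.

\begin{corollary}
\label{AulThm}
An $\SL$-orbit closure in genus three with exactly two zero Lyapunov exponents is a Teichm\"uller curve in $\cH(1,1,1,1)$, has a $2$-dimensional Forni subspace, and has trace field of degree at most two over $\mathbb{Q}$. The number of such Teichm\"uller curves is finite, and in fact zero.
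\end{corollary}

The proof in \cite{Aul} obtains a Forni subspace from Filip's theorem on monodromy \cite{Filip}. It then uses the Harder-Narasimhan filtration \cite{BHM} for Teichm\"uller curves, cylinder deformations \cite{Wright} for larger orbit closures, and equidistribution \cite{EMM} for finiteness. The proof in \cite{ABN}, which is the closest to ours, starts from the same Forni subspace. It treats two of the six possible cylinder configurations by expanding period matrices with the solution of the jump problem \cite{HuNorton}, and it uses cylinder deformations to pass from Teichm\"uller curves to general orbit closures. None of these tools is used here.

We do take several ideas from these papers, and we prove all that we use of them. The six configurations and the vanishing of periods on cylinders (Lemma \ref{VanCyl}) come from \cite{Aul}. The obstruction given by a closed geodesic crossing an elliptic part (Proposition \ref{Crossing}) is a version of the criterion in \cite[\S 4]{ABN}. Lemma \ref{Narrow} is in the spirit of the flat arguments of \cite[\S 5]{AN} and \cite{ABN}. Deducing complete periodicity from \cite{SW}, as in Lemma \ref{CP}, follows \cite{AulDiscs}.

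The simplification comes from three observations. First, Proposition \ref{ZeroImpClass} follows from Forni's formula and the fact that a non-zero quadratic form in two variables has at most two isotropic lines. Second, the obstructing geodesic exists on \emph{every} periodic genus three surface whose parts have total genus one, whatever its heights and twists (Theorem \ref{GeodThm}). So the surface never has to be deformed within its orbit closure, and no higher order expansion of periods is needed. Third, one of the inequalities that produces this geodesic has a single case of equality, and in the last configuration that case is the Eierlegende Wollmilchsau.

\section{Outline of Results}

This section collects the results we quote and proves Proposition \ref{ZeroImpClass}. It then reduces the main theorem to Theorem \ref{ClassThm}, which is proved in the remaining sections.

\subsection{Preliminaries}

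\noindent \textbf{Translation Surfaces:} Let $M = (X,\omega)$ be a translation surface. For $g \in \GL$ we identify the cohomology of $g \cdot M$ with that of $M$ by the affine map between them, and we write $\langle \alpha, \beta \rangle = \int \alpha \wedge \beta$. A \emph{closed geodesic} is a closed straight line avoiding the zeros of $\omega$. It has non-zero period, so it does not separate $M$. A straight segment that avoids the zeros and returns to its starting point is a closed geodesic. Cylinders are always maximal. They persist under small deformations in the stratum, with continuously varying area.

\medskip

\noindent \textbf{Teichm\"uller Disc:} For $\tau \in \bH$, let $M_\tau$ be the surface in the orbit of $M$ defined by the form $\Re \omega + \tau \Im \omega$. The subspace $H^{1,0}(M_\tau) \subset H^1(M,\bC)$ is Lagrangian and depends holomorphically on $\tau$. If $\alpha(\tau)$ is a local holomorphic section of $H^{1,0}$ and $\beta \in H^{1,0}(M_\tau)$, then
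$$B_\tau(\alpha,\beta) = \langle \alpha'(\tau), \beta \rangle$$
defines a symmetric bilinear form on $H^{1,0}(M_\tau)$. This is the \emph{second fundamental form}. Up to a non-zero scalar, it is the form $B_\omega(\alpha,\beta) = \frac{i}{2}\int \alpha\beta\,\overline{\omega}/\omega$ of the surface $M_\tau$ \cite[Lem. 2.1]{FMZ}.

\medskip

\noindent \textbf{Lyapunov Exponents:} Let $\nu$ be an ergodic $\SL$-invariant probability measure on a stratum of unit area surfaces. The growth rates of the Hodge norm on $H^1(M,\bR)$ along the Teichm\"uller flow are $\pm\lambda_1, \ldots, \pm\lambda_g$, where $1 = \lambda_1 \geq \cdots \geq \lambda_g \geq 0$. The plane spanned by $\Re\omega$ and $\Im\omega$ carries the exponents $\pm 1$. Let $E^+$ and $E^-$ be the unstable and stable Oseledets subspaces. They consist of the classes that decay exponentially in backward and in forward time, respectively. The exponents of an orbit closure $\cM$ are those of its affine measure, which is ergodic and has support $\cM$ \cite{EM, EMM}. This definition is our only use of those two papers.

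The next formula is the difference between the formulas for $\lambda_1 + \cdots + \lambda_g$ and $\lambda_1 + \cdots + \lambda_k$ in \cite[\S 5]{ForniDev}. For general $\nu$, see \cite[\S 3.2]{FMZ}.

\begin{theorem}[Forni]
\label{ForniFormula}
Suppose that exactly $k < g$ of the exponents are positive. Let $\theta_{k+1}, \ldots, \theta_g$ be an orthonormal basis of $\{\theta \in H^{1,0} : \langle \theta, E^+ \rangle = 0\}$. Then
$$0 = \lambda_{k+1} + \cdots + \lambda_g = \int \sum_{i,j = k+1}^g |B_\omega(\theta_i,\theta_j)|^2 \, d\nu.$$
\end{theorem}

\noindent \textbf{Horocycle Flow:} Let $u_t = \left(\begin{smallmatrix} 1 & t \\ 0 & 1 \end{smallmatrix}\right)$. A surface is \emph{horizontally periodic} if it is the union of the closures of its horizontal cylinders.

\begin{theorem}[\cite{SW} Cor. 6]
\label{SWThm}
For every translation surface $M$, the closure of $\{u_t \cdot M : t \in \bR\}$ in its stratum contains a horizontally periodic surface.
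\end{theorem}

\noindent \textbf{Spines and Parts:} Let $M$ be horizontally periodic. A \emph{spine} is a connected component $\Gamma$ of the union of the horizontal saddle connections. Its \emph{ends} are the tops and bottoms of cylinders that lie on it. The ends below $\Gamma$ have the same total length as the ends above it, so the number $n_\Gamma$ of ends is at least two. Attaching a half-infinite cylinder along each end gives a compact Riemann surface $Y_\Gamma$ with $n_\Gamma$ punctures, called a \emph{part}. We call its genus $g_\Gamma$ the genus of $\Gamma$.

Let $m_\Gamma \geq 1$ be the total order of the zeros on $\Gamma$, and let $e_\Gamma$ be the number of saddle connections in $\Gamma$. A zero of order $m$ emits $m+1$ of them to the right. Together with Euler's formula, this gives
\begin{equation}
\label{Euler}
m_\Gamma = 2g_\Gamma - 2 + n_\Gamma, \qquad m_\Gamma < e_\Gamma \leq 2m_\Gamma, \qquad \sum_\Gamma m_\Gamma = 2g-2.
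\end{equation}
The \emph{dual graph} of $\Gamma$ in $Y_\Gamma$ has a vertex at each puncture and an edge across each saddle connection. It is connected. Its faces surround the zeros, so each has at least four sides.

A spine of genus zero with three ends has two saddle connections, and we call it a \emph{figure eight}. Its dual graph is a path. Thus one end consists of both saddle connections, and the two ends on the opposite side consist of one each.

\medskip

\noindent \textbf{Eierlegende Wollmilchsau:} This surface consists of two horizontal cylinders $A$ and $B$, each a row of four squares. Read from left to right, the horizontal sides of the squares are labeled as follows, and sides with equal labels are glued \cite[Fig. 1]{ABN}.
\begin{equation}
\label{EW}
\begin{array}{c|cc}
 & \text{bottom} & \text{top} \\ \hline
A & 0\ 1\ 2\ 3 & 4\ 5\ 6\ 7 \\
B & 4\ 7\ 6\ 5 & 2\ 1\ 0\ 3
\end{array}
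\end{equation}
Its orbit is closed, and it has $\lambda_2 = \lambda_3 = 0$ \cite[\S 7]{ForniHand}.

\subsection{Genus $3$ Surfaces with a Forni Class}

\begin{proof}[Proof of Proposition \ref{ZeroImpClass}]
Call a surface \emph{generic} if its Oseledets splitting exists and the second fundamental form vanishes on the annihilator of $E^+$ in $H^{1,0}$. By Theorem \ref{ForniFormula} and Fubini's theorem, $\nu$-almost every $M$ has the property that $g \cdot M$ is generic for Haar-almost every $g \in \SL$. Fix such an $M$.

Let $W \subset H^1(M,\bR)$ be the symplectic complement of the span of $\Re\omega$ and $\Im\omega$, and let $L_\tau = H^{1,0}(M_\tau) \cap W_\bC$. This is a Lagrangian plane in $W_\bC = L_\tau \oplus \overline{L_\tau}$. It is also the annihilator in $H^{1,0}(M_\tau)$ of any non-zero real combination of $\Re\omega$ and $\Im\omega$.

Suppose first that $B_\tau$ vanishes on $L_\tau$ for all $\tau$. Then the derivative of any section of $L$ lies in $L$. So $L_\tau$ is constant, and its non-zero elements are Forni classes. This covers the case $\lambda_2 = 0$, in which the annihilator of $E^+$ is $L_\tau$. We may therefore assume that $\lambda_2 > \lambda_3 = 0$ and that $B_\tau|_{L_\tau} \neq 0$ on a non-empty open set $U \subset \bH$.

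For $\xi \in \partial\bH$, let $S_\xi \subset W$ be the space of classes whose Hodge norm decays exponentially along a geodesic ray ending at $\xi$. The choice of ray does not matter, since asymptotic rays stay a bounded distance apart and quasiconformal maps of bounded dilatation distort the Hodge norm boundedly. Each $g \cdot M$ determines a point $\tau \in \bH$ and a geodesic through it, with backward and forward endpoints $\xi$ and $\xi'$. If $g \cdot M$ is generic, then $S_\xi = E^+ \cap W$ and $S_{\xi'} = E^- \cap W$ are distinct lines, and the annihilator of $E^+$ is
$$\ell_\xi(\tau) = \{\theta \in L_\tau : \langle \theta, S_\xi \rangle = 0\}.$$
This is a line for every $\tau$, because a non-zero real class in $W$ cannot annihilate both $L_\tau$ and $\overline{L_\tau}$. It depends holomorphically on $\tau$.

Haar measure projects to the Lebesgue measure class both on pairs $(\tau,\xi)$ and on pairs $(\xi,\xi')$. Hence for almost every $\xi$, the line $\ell_\xi(\tau)$ is $B_\tau$-isotropic for almost every $\tau$, and so for all $\tau$. Moreover, $S_\xi \neq S_{\xi'}$ for almost every pair. Choose three such points $\xi_1, \xi_2, \xi_3$ for which the lines $S_{\xi_i}$ are distinct.

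For $\tau \in U$, the plane $L_\tau$ contains at most two isotropic lines. By the identity theorem, two of the three functions $\ell_{\xi_i}$ coincide on all of $\bH$, say $\ell_{\xi_1} = \ell_{\xi_2}$. This line then lies in $P_\bC$, where $P \subset W$ is the fixed real plane annihilating $S_{\xi_1} + S_{\xi_2}$. Let $\theta(\tau)$ be a non-vanishing local holomorphic section of $\ell_{\xi_1}$. Since $\langle \theta, \overline{\theta} \rangle \neq 0$, the plane $P_\bC$ is symplectic. Now $\theta' \in P_\bC$ and $\langle \theta', \theta \rangle = B_\tau(\theta,\theta) = 0$, so $\theta' \in \bC\theta$. Thus $\ell_{\xi_1}(\tau)$ is constant, and it is spanned by a Forni class.
\end{proof}

The proof of the next theorem is completed at the end of Section \ref{HomSect}.

\begin{theorem}
\label{ClassThm}
A genus three translation surface with a Forni class lies in the $\GL$-orbit of the Eierlegende Wollmilchsau.
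\end{theorem}

\begin{proof}[Proof of Theorem \ref{MainThm} and Corollary \ref{AulThm}]
By Proposition \ref{ZeroImpClass} and Theorem \ref{ClassThm}, the affine measure of $\cM$ is carried by the orbit of the Eierlegende Wollmilchsau. This orbit is closed, so it equals $\cM$, and it has four zero exponents. In particular, no orbit closure in genus three has exactly two.
\end{proof}

\section{Periods of a Forni Class}

The results of this section hold in any genus. If $\eta$ is a Forni class, then the number $\|\eta\|^2 = \frac{i}{2}\langle \eta, \overline{\eta} \rangle$ is the squared $L^2$ norm of its holomorphic representative on every surface in the orbit. Let $M^t = \left(\begin{smallmatrix} 1 & 0 \\ 0 & t \end{smallmatrix}\right) \cdot M$, and let $\eta_t$ be the holomorphic representative of $\eta$ on $M^t$.

\begin{lemma}
\label{Closed}
In each stratum, the set of surfaces with a Forni class is closed and $\GL$-invariant.
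\end{lemma}

\begin{proof}
Invariance is clear. Let $M_n \to M$, and regard Forni classes on the $M_n$ as elements of $H^1(M,\bC)$. After rescaling, a subsequence of them converges to a class $\eta \neq 0$. For each $g$ we have $g \cdot M_n \to g \cdot M$, and $H^{1,0}$ varies continuously. So $\eta \in H^{1,0}(g \cdot M)$.
\end{proof}

\begin{lemma}
\label{VanCyl}
A Forni class $\eta$ vanishes on every closed geodesic $\gamma$.
\end{lemma}

\begin{proof}
Rotate so that $\gamma$ lies in a horizontal cylinder, of circumference $c$ and height $h$. On $M^t$ this cylinder has height $th$. Applying the Cauchy-Schwarz inequality to $\eta_t$ on each horizontal circle and integrating over the height gives $th\,|\eta(\gamma)|^2 \leq c\,\|\eta\|^2$. Let $t \to \infty$.
\end{proof}

\begin{proposition}
\label{Crossing}
Let $M$ be horizontally periodic with a Forni class $\eta$. Then some spine has positive genus. If one spine $\Gamma$ has genus one and all others have genus zero, then no closed geodesic crosses $\Gamma$ exactly once.
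\end{proposition}

\begin{proof}
Cut $M^t$ along the middle circles of its horizontal cylinders. The pieces embed isometrically in the punctured parts, and they exhaust them as $t \to \infty$. The forms $\eta_t$ have constant $L^2$ norm. So along a subsequence they converge locally uniformly to a holomorphic form $\eta_\Delta$ on each punctured part $Y_\Delta$. The limit is square integrable, so it extends holomorphically over the punctures.

Let $\beta$ be a closed curve transverse to the middle circles. They cut it into arcs, which we prolong vertically to paths $\beta_j$ between punctures in parts $Y_{\Delta_j}$. (If $\beta$ misses the circles, there is a single closed path.) We claim that
\begin{equation}
\label{Period}
\eta(\beta) = \sum_j \int_{\beta_j} \eta_{\Delta_j}.
\end{equation}
Fix a large $R$, and define the \emph{neck} of a cylinder of $M^t$ to be the set of its points at distance at least $R$ from both ends. On $M^t$, the curve $\beta$ is homotopic to a concatenation of paths across necks with truncations of the $\beta_j$ that do not depend on $t$. It suffices to show that the necks contribute nothing when $t \to \infty$ and then $R \to \infty$.

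By Lemma \ref{VanCyl}, on each cylinder $\eta_t = df_t$ for a holomorphic function $f_t$. By Cauchy's theorem, $f_t$ has the same mean on all horizontal circles. So the integral of $\eta_t$ across a neck is bounded by the integral of $|\eta_t|$ over the two boundary circles of the neck. As $t \to \infty$, this bound tends to the integral of the absolute values of the limit forms over two circles around punctures. That tends to zero as $R \to \infty$, which proves \eqref{Period}.

Since $\eta \neq 0$, formula \eqref{Period} shows that some $\eta_\Delta$ is non-zero, so some spine has positive genus. If $\Gamma$ is the only such spine and has genus one, then we can write $(Y_\Gamma, \eta_\Gamma) = (\bC/\Lambda, dz)$. Suppose that a closed geodesic $\beta$ crosses $\Gamma$ exactly once. It passes from an end below $\Gamma$ to an end above it, and these give distinct punctures $p, q \in \bC/\Lambda$. By \eqref{Period}, $\eta(\beta) \equiv q - p \not\equiv 0 \pmod{\Lambda}$. This contradicts Lemma \ref{VanCyl}.
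\end{proof}

\section{Periodic Surfaces with One Elliptic Part}

This section concerns flat geometry only, and no Forni class is assumed. We prove the following theorem.

\begin{theorem}
\label{GeodThm}
Let $M$ be a horizontally periodic surface of genus three. Suppose that one spine $\Gamma$ has genus one and all others have genus zero. Then some closed geodesic crosses $\Gamma$ exactly once.
\end{theorem}

\subsection{Cylinder Configurations}

By \eqref{Euler}, we have $m_\Gamma = n_\Gamma \geq 2$, every other spine $\Delta$ has $m_\Delta = n_\Delta - 2 \geq 1$, and these numbers add up to four. This leaves four possibilities, which we number as in \cite{Aul}.
\begin{itemize}
\item[1)] $\Gamma$ has four ends and is the only spine.
\item[2)] $\Gamma$ has three ends, and the only other spine is a figure eight.
\item[3)] $\Gamma$ has two ends, and the only other spine has four ends.
\item[4)] $\Gamma$ has two ends, and the other spines are two figure eights.
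\end{itemize}
In Configurations 3) and 4), let $A$ be the cylinder above $\Gamma$ and $B$ the cylinder below it. They are distinct because $\Gamma$ is not the only spine. The bottom of $A$ and the top of $B$ each run once through $\Gamma$, and we scale $M$ so that both have length one. We write $h_C$ for the height of a cylinder $C$, and $|\sigma|$ for the length of a saddle connection $\sigma$.

\subsection{Two Technical Lemmas}

In both lemmas we are free to shear $M$ by some $u_t$, since this takes closed geodesics to closed geodesics. The first lemma will be used again in Section \ref{HomSect}.

\begin{lemma}
\label{Narrow}
Let $A \neq B$ be horizontal cylinders of circumference one on a translation surface. Let $\sigma$ be a saddle connection on the top of $B$ and the bottom of $A$, and let $\rho$ be one on the top of $A$ and the bottom of $B$. Suppose that $|\sigma| + |\rho| \geq 1/2$. Then one of the following holds.
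\begin{itemize}
\item[(a)] Some closed geodesic crosses $\sigma$ and $\rho$ once each, and crosses no other horizontal saddle connection.
\item[(b)] We have $|\sigma| + |\rho| = 1/2$ and $h_A = h_B$. After a shear, the midpoints of $\sigma$ and $\rho$ are vertically aligned in $A$ and horizontally offset by $1/2$ in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry assume that $h_A \leq h_B$, and let $H = h_A + h_B$. After a shear, develop $A$ to the band $0 \leq y \leq h_A$ with the midpoints of $\sigma$ and $\rho$ at $(0,0)$ and $(0,h_A)$. Continue across $\rho$ into $B$. Some copy of $\sigma$ on the top of $B$ has its midpoint at $(d,H)$ with $|d| \leq 1/2$. For $|x| < |\sigma|/2$, the segment from $(x,0)$ to $(x+d,H)$ is a closed geodesic as in (a) provided that $|x + dh_A/H| < |\rho|/2$. Such an $x$ exists unless
$$\frac{1}{4} \leq \frac{|\sigma| + |\rho|}{2} \leq \frac{|d|\,h_A}{H} \leq \frac{1}{4}.$$
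Equality throughout is (b).
\end{proof}

\begin{lemma}
\label{Wide}
Let $M$ satisfy Configuration 3) or 4), and let $C \neq A, B$ be a horizontal cylinder. Suppose that a saddle connection $\rho_1$ lies on the top of $A$ and the bottom of $C$, and a saddle connection $\rho_2$ lies on the top of $C$ and the bottom of $B$. If $|\rho_1|, |\rho_2| \geq 1/2$, then some closed geodesic crosses $\Gamma$ exactly once.
\end{lemma}

\begin{proof}
Let $H = h_A + h_C + h_B$. Develop $A$, $C$, and $B$ in turn to horizontal bands filling $0 \leq y \leq H$, passing across $\rho_1$ and $\rho_2$. After a shear, we may assume that
$$(0,\tfrac12) \times \{h_A\} \subset \rho_1, \qquad (0,\tfrac12) \times \{h_A + h_C\} \subset \rho_2.$$
Consider a segment from $y = 0$ to $y = H$ that satisfies $0 < x < 1/2$ while $h_A \leq y \leq h_A + h_C$. It projects to a straight segment on $M$ whose interior avoids $\Gamma$ and the zeros. It suffices to find such a segment whose two endpoints are the same regular point of $\Gamma$.

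Let $I$ and $J$ be the images in $\Gamma$ of $(0,\frac12) \times \{0\}$ and $(0,\frac12) \times \{H\}$. If they share a regular point, we join its two copies. Otherwise, since each has half the length of $\Gamma$, they cover all but finitely many points of $\Gamma$. A short interval just to the left of $(0,0)$ therefore maps into $J$. The gluing is by translations, so there is $b \in (0,\frac12]$ such that $(-s,0)$ and $(b-s,H)$ are the same regular point for all small $s > 0$. The segment between them is given by $x = -s + by/H$. If $s < bh_A/H$, then $0 < x < 1/2$ for all $y \in [h_A,H]$, as required.
\end{proof}

\subsection{Configurations 1) through 4)}

\begin{proof}[Proof of Theorem \ref{GeodThm}]
\textit{Configuration 1).} There are two cylinders. If no saddle connection lay on both the top and the bottom of one cylinder, then the top of each would be glued only to the bottom of the other, and the dual graph of $\Gamma$ would be disconnected. So such a saddle connection exists. Join the two copies of its midpoint across the cylinder.

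\medskip

\noindent \textit{Configuration 2).} There are three cylinders. An odd number of them join the two spines, and no core curve separates, so all three do. After rotating by $\pi$ if necessary, we label them so that the top of $C_3$ consists of two saddle connections, the bottom $\rho$ of $C_1$ and the bottom of $C_2$. The bottom of $C_3$ is then all of $\Gamma$.

Fix a non-horizontal direction. The segments in that direction that run from the bottom of $C_3$, through the interior of $\rho$, to the top of $C_1$ sweep out an immersed parallelogram. Its upper side covers the top of $C_1$ except for one point. As the direction varies, its lower side slides around the whole bottom of $C_3$. So for some direction the two sides contain a common regular point of $\Gamma$. Join the two copies of this point inside the parallelogram.

\medskip

\noindent \textit{Configuration 3).} Let $C$ be the third cylinder and $\Delta$ the second spine. The ends of $\Delta$ are the tops of $A$ and $C$ and the bottoms of $B$ and $C$. Give each saddle connection in $\Delta$ the type $AB$, $AC$, $CB$, or $CC$, by naming the cylinder below it and then the cylinder above it. The top and bottom of $C$ have equal length, so types $AC$ and $CB$ have the same total length $w$. The dual graph of $\Delta$ is connected, so $w > 0$.

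We claim that each of these two types occurs exactly once. Two saddle connections of type $AC$ would give a cycle of length two in the dual graph, which lies on the sphere $Y_\Delta$. No face has two sides, so each side of this cycle would contain one of the two remaining vertices. The cycle would thus separate the top of $C$ from the bottom of $B$, which is impossible because type $CB$ occurs. The argument for type $CB$ is symmetric.

If $w \geq 1/2$, then Lemma \ref{Wide} applies. Suppose that $w < 1/2$. By \eqref{Euler}, each of $\Gamma$ and $\Delta$ has at most four saddle connections. So at most two are of type $AB$, and their total length is $1 - w > 1/2$. One of them, $\rho$, has $|\rho| > 1/4$. The longest saddle connection $\sigma$ in $\Gamma$ has $|\sigma| \geq 1/4$. Hence conclusion (a) of Lemma \ref{Narrow} holds.

\medskip

\noindent \textit{Configuration 4).} Since no core curve separates, the top of $A$ and the bottom of $B$ lie on different figure eights $\Delta_1$ and $\Delta_2$, and both remaining cylinders join $\Delta_1$ to $\Delta_2$. At least one of them, say $C$, has its bottom on $\Delta_1$ and its top on $\Delta_2$.

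If both do, then their bottoms are the two saddle connections on the top of $A$, and their tops are the two saddle connections on the bottom of $B$. Their circumferences add up to one, so Lemma \ref{Wide} applies to the wider of them. If only $C$ does, then the top of $A$ is a single saddle connection of length one on the bottom of $C$. Likewise, the bottom of $B$ is a single saddle connection of length one on the top of $C$. Again Lemma \ref{Wide} applies.
\end{proof}

\section{Periodic Surfaces with Homologous Cylinders}
\label{HomSect}

Throughout this section, $M$ is a genus three surface with a Forni class.

\begin{lemma}
\label{Config56}
If $M$ is horizontally periodic, then every spine has two ends and at least three saddle connections, and $M$ has one of the following two configurations.
\begin{itemize}
\item[5)] There is one cylinder, and one spine, of genus two.
\item[6)] There are two cylinders, and two spines, each of genus one.
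\end{itemize}
All core curves and all spines, oriented to the right, are homologous.
\end{lemma}

\begin{proof}
By Proposition \ref{Crossing} and Theorem \ref{GeodThm}, we have $\sum g_\Gamma \geq 2$. By \eqref{Euler}, we have $m_\Gamma \geq 2g_\Gamma$ and $\sum m_\Gamma = 4$. So for every spine $m_\Gamma = 2g_\Gamma$, which forces $n_\Gamma = 2$, $g_\Gamma \geq 1$, and $e_\Gamma \geq 3$. Each spine is then the whole top of one cylinder and the whole bottom of one cylinder. The remaining claims follow because $M$ is connected.
\end{proof}

\begin{lemma}
\label{CP}
Every direction on $M$ that contains a cylinder is periodic.
\end{lemma}

\begin{proof}
Rotate so that the cylinder $D$ is horizontal. By Theorem \ref{SWThm}, some sequence $M_n = u_{t_n} \cdot M$ converges to a horizontally periodic surface $M'$. By Lemmas \ref{Closed} and \ref{Config56}, the horizontal cylinders of $M'$ are homologous. For large $n$ they persist on $M_n$, where they are parallel because they are homologous. Their total area tends to the area of $M$, and the vertical component of their period tends to zero.

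For large $n$, one of them must therefore meet $u_{t_n} \cdot D$, whose area and height do not depend on $n$. A non-horizontal closed geodesic that meets this cylinder crosses it, so the vertical component of its period has absolute value at least $h_D$. Hence the persisting cylinders are horizontal for large $n$. The total area of the horizontal cylinders is invariant under $u_t$, so on $M$ it equals the area of $M$.
\end{proof}

\begin{lemma}
\label{NoCross}
If $M$ is horizontally periodic, then no closed geodesic crosses a spine $\Gamma$ exactly once.
\end{lemma}

\begin{proof}
Suppose that $\beta$ does. By Lemmas \ref{CP} and \ref{Config56}, the direction of $\beta$ decomposes $M$ into at most two cylinders, with core curves homologous to $\beta$. All crossings of $\Gamma$ in this direction have the same sign, so each core curve crosses $\Gamma$ exactly once. A cylinder contains no zeros, so all of its core curves cross the same saddle connection. Thus $\Gamma$ has at most two saddle connections, contrary to Lemma \ref{Config56}.
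\end{proof}

\begin{proof}[Proof of Theorem \ref{ClassThm}]
By Theorem \ref{SWThm} and the persistence of cylinders, some $u_t \cdot M$ has a cylinder, and hence so does $M$. By Lemma \ref{CP}, we may assume after a rotation that $M$ is horizontally periodic. In Configuration 5), joining the two copies of the midpoint of a saddle connection across the cylinder would contradict Lemma \ref{NoCross}. So $M$ satisfies Configuration 6).

Let $A$ and $B$ be the two cylinders, scaled to have circumference one. By \eqref{Euler}, each spine has at most four saddle connections. Let $\sigma$ and $\rho$ be longest saddle connections on the bottom and on the top of $A$, so that $|\sigma|, |\rho| \geq 1/4$. Lemma \ref{NoCross} excludes conclusion (a) of Lemma \ref{Narrow}, so (b) holds. Therefore each spine consists of four saddle connections of length $1/4$. After a shear and a vertical stretch, $A$ and $B$ are rows of four squares, in which $\sigma$ and $\rho$ are aligned in $A$ and offset by two squares in $B$.

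Label the bottom of $A$ by $0\,1\,2\,3$ and its top by $4\,5\,6\,7$, with $\sigma = 0$ and $\rho = 4$. If one saddle connection followed another on both sides of a spine, then their common endpoint would have angle $2\pi$ and would not be a zero. The only cyclic order of $0,1,2,3$ in which no $i$ is followed by $i+1$ modulo four is the reversed one, and the same holds for $4,5,6,7$. So, starting at $\rho$, the bottom of $B$ reads $4\,7\,6\,5$ and its top reads $2\,1\,0\,3$. This is the surface \eqref{EW}.
\end{proof}

\end{document}
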